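# The Optimal Exponent in the Exact Perimeter Formula for Bourgain–Brezis–Mironescu Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q(n)$ be the supremum of the exponents $q$ for which the isotropic $L^q$ oscillation functional of every measurable $E\subset Q_0:=(0,1)^n$ converges to $\frac12\min\{1,P(E,Q_0)\}$. Jia and Yan proved that $\frac n{n-1}\le q(n)\le q_0\approx2.15391$ and $q(2)>\frac{19}9$. They asked for the value of $q(n)$ and whether it is attained. (i) We show that it is attained in every dimension. (ii) We solve the planar problem: $q(2)=q_0$. (iii) For $n\ge3$ we prove
$$\frac n{n-1}+\frac c{\sqrt n}\le q(n)\le1+C\,\frac{\log\log n}{\log n}$$
with absolute constants $c,C>0$. Thus $\frac n{n-1}$ is never optimal, and yet $q(n)\to1$. The planar proof rests on corrected widths of squares. The upper bound comes from cube packings whose holes have very small volume but admit the corner of a tilted cube.

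## 1. Introduction

Fix an integer $n\ge2$ and put $Q_0:=(0,1)^n$. The space BMO of John and Nirenberg [9] controls the mean oscillation of a function on one cube at a time. Bourgain, Brezis and Mironescu [5] introduced a larger space, in which one averages the mean oscillations over as many as $\varepsilon^{1-n}$ disjoint cubes of edge length $\varepsilon$.

On characteristic functions such averages detect perimeter. If $E$ occupies a fraction $\theta$ of a cube, the $L^q$ mean oscillation of $\mathbf 1_E$ on that cube is
$$\Phi_q(\theta):=\big[\theta(1-\theta)^q+(1-\theta)\theta^q\big]^{1/q},$$
which is nondecreasing in $q$. For measurable $E\subset Q_0$, set
$$I^*_{\varepsilon,q}(E):=\varepsilon^{n-1}\sup\sum_j\Phi_q\Big(\frac{|E\cap Q_j|}{|Q_j|}\Big).$$
The supremum runs over *admissible families*: at most $\varepsilon^{1-n}$ arbitrarily oriented cubes $Q_j\subset Q_0$ with edge length $\varepsilon$ and disjoint interiors. Let $\mathcal V_n$ be the set of $q>0$ such that
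$$\lim_{\varepsilon\to0^+}I^*_{\varepsilon,q}(E)=\tfrac12\min\{1,P(E,Q_0)\}\quad\text{for all measurable }E\subset Q_0,\tag{1.1}$$
where $P(E,Q_0)$ is the relative perimeter. Put $q(n):=\sup\mathcal V_n$.

Ambrosio, Bourgain, Brezis and Figalli [1] proved that $1\in\mathcal V_n$. Ambrosio and Comi [2] treated other cell shapes, for which the limit is governed by a packing problem along a hyperplane. Recently, Jia and Yan [8, Theorem 5.3 and Proposition 6.1] proved that
$$\Big(0,\frac n{n-1}\Big]\subset\mathcal V_n\subset(0,q_0].\tag{1.2}$$
Here $q_0$ is the largest $q$ such that
$$C_t(q):=\frac{4\Phi_q(t/8)}{\sqrt{1+t^2}}\le1\quad\text{for all }t\in(0,1].$$
The quantity $C_t(q)$ comes from a packing of two rows of tilted squares. With a computer-assisted argument they also obtained $q(2)>\frac{19}9$. Their Open Problem 6.3 asks for $q(n)$ and whether $q(n)\in\mathcal V_n$.

We settle this problem in the plane, answer its second part in all dimensions, and find the limit of $q(n)$.

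1. For every $n$, $\mathcal V_n=(0,q(n)]$; see Theorem 2.1.
2. For $n=2$, formula (1.1) holds if and only if $q\le q_0$; see Theorem 3.1.
3. For $n\ge3$,
$$\frac n{n-1}+\frac1{8000\sqrt n}\le q(n)\le1+C\,\frac{\log\log n}{\log n};$$
see Theorems 4.1 and 5.1. In particular, (1.1) holds in all dimensions simultaneously if and only if $q\le1$.

The positive results start from an idea of [8, Lemma 5.17]: bound the oscillation on a cube by an average of its sections parallel to the interface. To reach $q_0$, we also credit a square with empty space above and below it that its neighbors cannot use. For the upper bound in the third result, we construct one lattice that carries the holes of many differently oriented Pythagorean tilings.

Section 2 treats the endpoint and reduces (1.1) to a packing inequality. Section 3 proves this inequality in the plane at $q=q_0$. Sections 4 and 5 contain the two bounds for $n\ge3$, where the exact value of $q(n)$ remains open.

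We end with some notation. A *packing* is a family of arbitrarily oriented closed unit cubes with disjoint interiors. It *avoids* a set if the interiors of its cubes miss that set. We write $H:=\{x_n<0\}$ and, for a unit cube $S$,
$$w_q(S):=2\Phi_q(|S\cap H|).$$
The volume of the unit ball of $\mathbb R^{n-1}$ is $\omega$, and $x_+:=\max\{x,0\}$.

## 2. The Endpoint and the Reduction to Packings

**Theorem 2.1.** *For every $n\ge2$, $\mathcal V_n=(0,q(n)]$.*

*Proof.* By (1.2), $\mathcal V_n$ is bounded and contains $(0,1]$. If $1\le p\le q$ and $q\in\mathcal V_n$, then $I^*_{\varepsilon,1}\le I^*_{\varepsilon,p}\le I^*_{\varepsilon,q}$ gives $p\in\mathcal V_n$. The bound on the number of cubes gives, for all $\varepsilon$ and $E$,
$$|I^*_{\varepsilon,p}(E)-I^*_{\varepsilon,q(n)}(E)|\le\max_{[0,1]}|\Phi_p-\Phi_{q(n)}|.$$
The right-hand side tends to $0$ as $p\uparrow q(n)$, so $q(n)\in\mathcal V_n$. ∎

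The next proposition needs an inequality only for whole packings, rather than for each cube. Its viewpoint is that of [2].

**Proposition 2.2.** *Let $q\in[1,3]$.*

*(i) If $\sum_{S\in\mathcal P}w_q(S)\le\omega R^{n-1}$ for every $R>0$ and every packing $\mathcal P$ in $B(0,R)$, then $q\in\mathcal V_n$.*

*(ii) If some packing $\mathcal P$ satisfies*
$$D:=\liminf_{R\to\infty}\,(2R)^{1-n}\sum_{S\in\mathcal P,\ S\subset[-R,R]^n}w_q(S)>1,$$
*then $q\notin\mathcal V_n$.*

*Proof.* (i) The lower bound in (1.1) follows from the case $q=1$. Since $8\Phi_3(\theta)^3=1-(1-2\theta)^4$, we have $\Phi_q\le\frac12$ and $I^*_{\varepsilon,q}\le\frac12$. It remains to prove $\limsup I^*_{\varepsilon,q}(E)\le P/2$ when $P:=P(E,Q_0)<\infty$.

Let $\sigma$ be the perimeter measure of $E$ in $Q_0$. By De Giorgi's theorem [3, Theorem 3.59], at $\sigma$-almost every $x$ the sets $(E-x)/r$ converge in $L^1_{\rm loc}$ to a half-space with $0$ on its boundary, and $\sigma(B(x,r))/(\omega r^{n-1})\to1$, as $r\to0^+$.

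Fix $R>0$ and $\eta,\tau\in(0,1)$. Egorov's theorem gives a compact set $G$, with $\sigma(Q_0\setminus G)<\eta$, on which the first convergence is uniform (see also [8, Lemma 5.10]). By the Besicovitch differentiation theorem and Egorov's theorem, there is a Borel set $G'\subset G$, with $\sigma(Q_0\setminus G')<2\eta$, on which $\sigma(G\cap B(x,r))/(\omega r^{n-1})\to1$ uniformly.

Let $\{Q_j\}$ be admissible, with oscillations $o_j$. A ball of radius $(R+\sqrt n)\varepsilon$ contains a bounded number of these cubes, and $\Phi_q$ is uniformly continuous. Hence, for all small $\varepsilon$, independently of the family, the hypothesis gives
$$\sum_{Q_j\subset B(x,(R+\sqrt n)\varepsilon)}2o_j\le\omega(R+\sqrt n)^{n-1}+1\qquad(x\in G).$$
Let $J_1$ index the cubes whose interiors meet $G'$, and choose $x_j\in Q_j^\circ\cap G'$ for $j\in J_1$. For small $\varepsilon$,
$$(1-\eta)\,\omega(R\varepsilon)^{n-1}\sum_{j\in J_1}2o_j\le\int_G\ \sum_{j\in J_1,\ |x_j-x|<R\varepsilon}2o_j\,d\sigma(x)\le\big[\omega(R+\sqrt n)^{n-1}+1\big]P.$$

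For the other cubes, use $\Phi_q(\theta)\le\tau+C_\tau\min\{\theta,1-\theta\}^{(n-1)/n}$ and the relative isoperimetric inequality
$$\min\{|E\cap Q_j|,|Q_j\setminus E|\}^{(n-1)/n}\le C_n\sigma(Q_j^\circ).$$
They give $\varepsilon^{n-1}\sum_{j\notin J_1}o_j\le\tau+2C_\tau C_n\eta$. Now let $\varepsilon\to0$, $\eta\to0$, $\tau\to0$ and $R\to\infty$, in this order.

(ii) Let $E$ be a cube of small edge length $h$ concentric with $Q_0$, and put $R:=h/(2\varepsilon)-2\sqrt n$. Take the cubes of $\mathcal P$ in $[-R,R]^n$ that meet $\partial H$. Place a copy of them, scaled by $\varepsilon$, at the center of each face of $E$, with $H$ on the inner side.

For small $\varepsilon$, each cube lies within $\sqrt n\varepsilon$ of the hyperplane of its own face and at least $2\sqrt n\varepsilon$ from those of the other faces. So the cubes have disjoint interiors, and on each of them $E$ agrees with the relevant half-space. By volume there are at most $4n^{3/2}(h/\varepsilon)^{n-1}$ cubes, so the family is admissible if $h$ is small. Thus $\liminf I^*_{\varepsilon,q}(E)\ge\frac D2P(E,Q_0)$, and (1.1) fails. ∎

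## 3. The Sharp Planar Range

In this section $n=2$, points are written $(x,y)$, and $\partial H$ is the $x$-axis.

**Theorem 3.1.** *Every finite packing $\mathcal P$ contained in a vertical strip of width $W$ satisfies*
$$\sum_{S\in\mathcal P}w_{q_0}(S)\le W.$$
*Consequently, $\mathcal V_2=(0,q_0]$.*

**Remark 3.2.** Two different packings attain this bound asymptotically: one row of squares bisected by the axis, and the two-row packing of [8]. The proof uses no computer search. Apart from arithmetic, its numerical input is the evaluation of the elementary formulas (3.1) at six pairs $(q,\theta)$.

### 3.1. Power Bounds for the Oscillation

For $\theta\in(0,\frac12]$, put $s_q(\theta):=2\theta\Phi_q'(\theta)/\Phi_q(\theta)$. With $r:=\theta/(1-\theta)$ and $u:=r^{q-1}/(1+r^{q-1})$, we have
$$\Phi_q(\theta)=(1-\theta)\big[\theta(1+r^{q-1})\big]^{1/q},\qquad\frac{s_q(\theta)}2=1-r-\Big(1-\frac1q\Big)\big[1-(1+r)u\big].\tag{3.1}$$

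**Lemma 3.3.** *(i) For $q\in[2,\frac52]$, $s_q(\theta)$ is decreasing in $\theta$ and nonincreasing in $q$. In particular,*
$$\Phi_q(\theta)\le\Phi_q(\theta_0)(\theta/\theta_0)^{s_q(\theta_0)/2}\qquad(0<\theta,\theta_0\le\tfrac12).\tag{3.2}$$

*(ii) We have $2.1536<q_0<2.1541$. Moreover, there is $\kappa\in(0.2076,0.2081)$ such that*
$$4\Phi_{q_0}(\theta)\le\sqrt{1+t^2}\,(8\theta/t)^{(1-\kappa)/2}\qquad(t>0,\ 0<\theta\le\tfrac12).\tag{3.3}$$

*Proof.* (i) Since $(1+r)r^{q-2}\le1+r^{q-1}=(1-u)^{-1}$,
$$\partial_r[(1+r)u]=u+(q-1)(1+r)r^{q-2}(1-u)^2\le q-1.$$
Thus $\partial_r(s_q/2)\le-1+(q-1)^2/q<0$. So $\log\Phi_q$ is concave in $\log\theta$, which gives (3.2). Both $1-1/q$ and $1-(1+r)u$ are nonnegative and nondecreasing in $q$, which gives the monotonicity in $q$.

(ii) Let $q\in[2.1536,2.1541]$. We have
$$2\,\frac{d\log C_t(q)}{d\log t}=\frac{1-t^2}{1+t^2}-\big[1-s_q(t/8)\big].$$
On $(0,1]$ the first term decreases from $1$ to $0$, while the bracket increases and takes values in $(0,1)$. They agree at a unique point $t_q$, which maximizes $C_t(q)$. Their common value $\kappa_q$ lies between their values at any other point.

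At $t=0.81$ the first term is $0.207657$, and (3.1) gives the following values, all rounded to six decimals.

| $q$ | $1-s_q(0.10125)$ | $\log C_{0.81}(q)$ |
|---|---|---|
| $2.1536$ | $0.207769$ | $-0.000124$ |
| $2.1541$ | $0.208056$ | $0.000076$ |

By (i), $\kappa_q\in(0.2076,0.2081)$, and hence $t_q\in(0.809,0.811)$. Concavity in $\log t$ now gives
$$\max_t\log C_t(q)\le\log C_{0.81}(q)+0.0003\cdot0.002.$$
The last column therefore shows that $2.1536<q_0<2.1541$.

Put $t_*:=t_{q_0}$ and $\kappa:=\kappa_{q_0}$. By (3.2) and $C_{t_*}(q_0)\le1$, inequality (3.3) holds for $t=t_*$. Since $1-\kappa=2t_*^2/(1+t_*^2)$, the point $t_*$ minimizes the right-hand side of (3.3) over $t>0$. ∎

### 3.2. Corrected Widths

We need only consider squares $S$ whose interiors meet the axis. For such a square, let $a\ge b\ge0$ be the absolute values of the coordinates of an edge vector, so that $a^2+b^2=1$. Let $c=c(S)$ be the length of its chord on the axis. Let $\theta\le\frac12$ and $d$ be the area and the height of the smaller piece cut off by the axis. The section of $S$ at height $y$ is denoted by $[l_S(y),r_S(y)]$.

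We call $S$ a *corner square* if $d\le b$, in which case the smaller piece is a triangle. Otherwise we call $S$ a *crossing square*. The axis then crosses two opposite sides, the *left* and *right* sides, along which $|dx/dy|=b/a\le1$.

Fix $\rho\in(0,0.4]$. For a crossing square, let $h^-$ be the minimum of $\rho$ and the height of the upper endpoint of the left side. Define $h^+$ likewise from the right side. For a corner square meeting the line $y=\rho$, put $h^\pm:=\rho$. In both cases set
$$\xi^-:=l_S(h^-)+\Big(1-\frac{h^-}\rho\Big),\qquad\xi^+:=r_S(h^+)-\Big(1-\frac{h^+}\rho\Big).$$
The *upper corrected width* of $S$ is $\xi^+-\xi^-$, which may be negative. For a corner square missing the line $y=\rho$, it is $0$. The lower corrected width is defined by reflection in the axis. Let $M_\rho(S)$ be the sum of the two.

A crossing square can thus have positive corrected width at a level that it does not reach. Nevertheless, these widths add up like lengths of disjoint sections.

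**Lemma 3.4.** *For a finite packing in a vertical strip of width $W$, we have $\sum_SM_\rho(S)\le2W$.*

*Proof.* By symmetry it suffices to bound the sum of the upper corrected widths by $W$. Discard the corner squares missing the line $y=\rho$. We claim that
$$l_S(y)-\Big(1-\frac y\rho\Big)\le\xi^-(S)\qquad(0\le y\le h^-).\tag{3.4}$$
For a crossing square, $l_S(y)-l_S(h^-)\le\rho-y\le1-y/\rho$, which suffices. For a corner square, convexity gives
$$l_S(y)\le l_S(\rho)+(1-y/\rho)\,[l_S(0)-l_S(\rho)].$$
The bracket is at most $1$, because $(l_S(0),0)$ lies on a side containing the leftmost vertex. This proves (3.4).

Order the squares by their chords, and let $S$ precede $S'$. A line separating them cannot be horizontal, so $r_S\le l_{S'}$ wherever both are defined. If $h:=h^+(S)\le h^-(S')$, then (3.4) gives
$$\xi^+(S)=r_S(h)-\Big(1-\frac h\rho\Big)\le l_{S'}(h)-\Big(1-\frac h\rho\Big)\le\xi^-(S').$$
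If $h^+(S)>h^-(S')$, the mirror image of (3.4) gives the same conclusion. Hence $\sum(\xi^+-\xi^-)$ is at most the last $\xi^+$ minus the first $\xi^-$, which is at most $W$. ∎

### 3.3. The Cell Inequality at the Critical Exponent

**Lemma 3.5.** *With $\kappa$ as in Lemma 3.3, every square whose interior meets the axis satisfies*
$$w_{q_0}(S)\le(1-\kappa)c(S)+\frac\kappa6M_{0.36}(S)+\frac\kappa3M_{0.4}(S).\tag{3.5}$$

*Proof.* Put $t:=b/a$, so that $1/a=\sqrt{1+t^2}$.

**Step 1.** *Crossing squares.* Here $c=1/a$. After reflections, the smaller piece lies above the axis, and the left and right sides have direction $(b,a)$. Write $\theta=\frac12-\sigma$. The upper right, upper left, lower left and lower right vertices have respective distances
$$h_1=\frac{a-b}2-a\sigma,\quad h_2=\frac{a+b}2-a\sigma,\quad h_3=\frac{a-b}2+a\sigma,\quad h_4=\frac{a+b}2+a\sigma$$
from the axis. Since $h_4\ge\frac12$, the definition gives $M_\rho=2c-\Pi_\rho$, where
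$$\Pi_\rho:=\Big(\frac1\rho+t\Big)\big[(\rho-h_1)_++(\rho-h_3)_+\big]+\Big(\frac1\rho-t\Big)(\rho-h_2)_+.$$
This is nonnegative and nondecreasing in $\rho\le0.4$; for the last term, use $h_2=h_1+b\ge b\ge t\rho^2$.

Hölder's inequality between the exponents $2$ and $3$ gives
$$w_{q_0}(S)\le(1-4\sigma^2)^{(3-q_0)/q_0}\le1-1.5\sigma^2.$$
As $\kappa/2<0.105$, it suffices to prove that $\Pi:=\Pi_{0.4}$ satisfies
$$0.105\,\Pi\le c-1+1.5\sigma^2.\tag{3.6}$$
We have $h_1\le\min\{h_2,h_3\}$. Also, $h_2$ and $h_3$ cannot both be less than $0.4$, for then $b<0.4$ and $a=h_2+h_3<0.8$. Thus either $\Pi=0$ or one of three cases occurs. Put
$$T:=(2.5+t)\Big(0.8-\frac{1-t}c\Big).$$

*Case 1: $h_1,h_3<0.4$.* Then $\Pi=T$. After multiplication by $c$, the inequality $0.105T\le c-1$ becomes
$$1.21c+0.084tc\le1.2625-0.1575t+0.895t^2.$$
The arithmetic–geometric mean inequality gives $c\le(c^2+1.08^2)/2.16\le1.003+0.463t^2$ and $tc\le0.2c^2+1.25t^2=0.2+1.45t^2$. So the right-hand side exceeds the left by at least $0.032-0.1575t+0.2129t^2$, which has negative discriminant.

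*Case 2: only $h_1<0.4$.* Then $\Pi=T/2+(2.5a+b)\sigma$. Since $(2.5a+b)^2\le7.25$, we have $0.105(2.5a+b)\sigma\le1.5\sigma^2+0.0134$. It suffices to show $0.0525T+0.0134\le c-1$, that is,
$$1.1184c+0.042tc\le1.13125-0.07875t+0.9475t^2.$$
By $c\le1+t^2/2$ and $tc\le t+t^2/2$, the difference is at least $0.01285-0.12075t+0.3673t^2$. This also has negative discriminant.

*Case 3: $h_1,h_2<0.4$.* Since $1-a\le c-1$ and $tb\le2(c-1)$,
$$\Pi=2-2.5a+5a\sigma+tb\le5\sigma-0.5+4.5(c-1).$$
Now (3.6) follows from $0.525\sigma\le1.5\sigma^2+0.046$.

**Step 2.** *Corner squares: reduction to six inequalities.* Put $z:=a-b\in[0,1)$ and $p:=1/(ab)=2/(1-z^2)$. The section at vertical distance $v$ from the tip of the triangle has length $p\min\{v,b,a+b-v\}_+$. Therefore $c=pd$, $\theta=c^2(1-z^2)/4$, and
$$M_\rho=\min\Big\{c+p\rho,\ \frac1a,\ p(a+b-\rho)-c\Big\}+(c-p\rho)_+.$$

Suppose that the minimum is attained by entry $i$ for $\rho=0.36$ and by entry $j$ for $\rho=0.4$. We may take $i\le j$. In the cases $(i,j)=(2,3)$ and $(3,3)$, use $(c-0.36p)_+\ge c-0.36p$. Drop all other positive parts. The right-hand side of (3.5) is then at least $c+\kappa(A-Bc)$, with $A$ and $B$ as follows.

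| $(i,j)$ | $A$ | $B$ |
|---|---|---|
| $(1,1)$ | $\frac{29}{150}p$ | $1/2$ |
| $(1,2)$ | $\frac3{50}p+\frac1{3a}$ | $5/6$ |
| $(1,3)$ | $\frac13p(a+b)-\frac{11}{150}p$ | $7/6$ |
| $(2,2)$ | $\frac1{2a}$ | $1$ |
| $(2,3)$ | $\frac1{6a}+\frac13p(a+b)-\frac{29}{150}p$ | $7/6$ |
| $(3,3)$ | $\frac12p(a+b)-\frac{19}{75}p$ | $4/3$ |

Case $(2,2)$ contains the extremal squares of the two-row packing. Since $8\theta/t=(2ac)^2$, (3.3) and the weighted arithmetic–geometric mean inequality give
$$w_{q_0}(S)\le\frac{(2ac)^{1-\kappa}}{2a}\le(1-\kappa)c+\frac\kappa{2a},$$
as required.

**Step 3.** *The five remaining cases.* Let $\bar q:=2.1541>q_0$. Given $\theta_0\in(0,\frac12)$, put $s:=s_{\bar q}(\theta_0)$ and
$$\lambda:=1-\frac{s\,\Phi_{\bar q}(\theta_0)}{\sqrt{\theta_0}},\qquad\alpha:=2(1-s)\Phi_{\bar q}(\theta_0),\qquad\gamma:=\frac s{2(1-s)}.$$
By (3.2) and the weighted arithmetic–geometric mean inequality,
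$$w_{q_0}(S)\le2\Phi_{\bar q}(\theta_0)\Big(\frac c{2\sqrt{\theta_0}}\Big)^s\big[(1-z^2)^\gamma\big]^{1-s}\le c-\lambda c+\alpha(1-z^2)^\gamma.\tag{3.7}$$
For each $B$ we choose $\theta_0$ and a number $A_0$ from the next table. Its last four columns are computed from (3.1), with error less than $10^{-5}$.

| $B$ | $A_0$ | $\theta_0$ | $\Phi_{\bar q}(\theta_0)$ | $s$ | $\lambda$ | $\alpha$ |
|---|---|---|---|---|---|---|
| $1/2$ | $0.3866$ | $0.0604$ | $0.26024$ | $0.84598$ | $0.10418$ | $0.08016$ |
| $5/6$ | $0.57$ | $0.0897$ | $0.30654$ | $0.80731$ | $0.17372$ | $0.11813$ |
| $7/6$ | $0.787$ | $0.1219$ | $0.34586$ | $0.76417$ | $0.24302$ | $0.16313$ |
| $4/3$ | $0.9075$ | $0.1388$ | $0.36318$ | $0.74107$ | $0.27759$ | $0.18808$ |

In every row, $\lambda>0.2081B>\kappa B$ and $\alpha<0.2076A_0<\kappa A_0$. By (3.7), it remains to check that $A\ge A_0(1-z^2)^\gamma$.

We have $p\ge2+2z^2$ and $p(a+b)=\sqrt{p^2+2p}\ge2\sqrt2+p-2$. These give $A\ge A_0$ in the cases $(1,1)$, $(1,3)$ and $(3,3)$.

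Next, $a\le(\sqrt2+z)/2\le e^{z/\sqrt2}/\sqrt2$. Hence, for $\beta>0$,
$$\frac1{a(1-z^2)^\beta}\ge\sqrt2\,e^{\beta z^2-z/\sqrt2}\ge\sqrt2-z+\sqrt2\beta z^2.$$
In case $(1,2)$ we have $\gamma>2$, and
$$\frac A{(1-z^2)^2}\ge0.12(1+3z^2)+\frac{\sqrt2-z+2\sqrt2z^2}3\ge0.5914-\frac z3+1.3z^2\ge0.57.$$
In case $(2,3)$ we have $\gamma>\frac32$ and $A\ge\frac1{6a}+0.5561+0.28z^2$, so
$$\frac A{(1-z^2)^{3/2}}\ge0.7918-\frac z6+1.46z^2\ge0.787.$$
Thus (3.5) holds in all cases. ∎

*Proof of Theorem 3.1.* Squares whose interiors miss the axis contribute nothing. Sum (3.5) over the others, using $\sum c(S)\le W$ and Lemma 3.4. This gives
$$\sum w_{q_0}(S)\le(1-\kappa)W+\frac\kappa3W+\frac{2\kappa}3W=W.$$
Proposition 2.2(i), with $W=2R$, shows that $q_0\in\mathcal V_2$. Theorem 2.1 and (1.2) now give $\mathcal V_2=(0,q_0]$. ∎

## 4. Beyond the Isoperimetric Exponent in Higher Dimensions

**Theorem 4.1.** *For every $n\ge3$,*
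$$q(n)\ge\frac n{n-1}+\frac1{8000\sqrt n}.$$

The constant has not been optimized. The gain over (1.2) is in the order of the lower bound for $q(n)-1$, which rises from $n^{-1}$ to $n^{-1/2}$.

Let $S$ be a unit cube centered at the origin. Put
$$f(s):=\mathcal H^{n-1}(S^\circ\cap\{x_n=s\}),\quad F(s):=\int_{-\infty}^sf,\quad G:=4F(1-F),\quad\gamma:=\frac{n-1}n.$$
Then $f$ is an even probability density with variance $\frac1{12}$, supported in $[-\sqrt n/2,\sqrt n/2]$. By the Brunn–Minkowski inequality [7], $f^{1/(n-1)}$ is concave where it is positive, and $F$ and $1-F$ are log-concave. Ball's theorem [4] states that $f\le\sqrt2$.

The inequality $f\ge G^\gamma$ is [8, Proposition 5.12]. We need it with uniform slack, and we follow the quantile method used there.

**Lemma 4.2.** *Let $n\ge3$. Then $f(s)\ge1$ for $|s|\le\frac18$, and $f(s)\ge1.0016\,G(s)^\gamma$ for $|s|\ge\frac1{16}$.*

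*Proof.* Put $J:=(f\circ F^{-1})^{1/\gamma}$ on $(0,1)$. Its right derivative is $n(f^{1/(n-1)})'_+\circ F^{-1}$, so $J$ is concave. It is symmetric about $\frac12$. Hence, on $(0,\frac12]$, $J(v)$ is nondecreasing and $J(v)/v$ is nonincreasing.

Since $(F^{-1})'=J^{-\gamma}$, integration by parts and the Cauchy–Schwarz inequality give
$$\int_0^1v(1-v)J(v)^{-\gamma}\,dv=\int_0^1(2v-1)F^{-1}(v)\,dv\le\frac16.$$
Thus $\int J^{-\gamma}d\mu\le1$ for the probability measure $d\mu:=12v(1-v)\,dv$ on $(0,\frac12)$, whose mean is $\frac5{16}$. Jensen's inequality gives $J(\frac5{16})\ge1$, and so
$$J(v)\ge\min\{1,16v/5\}\qquad(0<v\le\tfrac12).\tag{4.1}$$
If $|s|\le\frac18$, then $|F(s)-\frac12|\le\sqrt2/8<\frac3{16}$, and hence $f(s)\ge1$.

It follows that $|F(s)-\frac12|\ge\frac1{16}$ when $|s|\ge\frac1{16}$. Since $\gamma\ge\frac23$ and $1.0025^{2/3}>1.0016$, it suffices to prove that $J(m)\ge4.01m(1-m)$ for $0<m\le\frac7{16}$. For $m\ge0.21$, this follows from (4.1).

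For $m\le0.21$, use $\int J^{-2/3}d\mu\le1$ and $J(v)\le J(m)\max\{v,m\}/m$. They give
$$\Big(\frac{J(m)}m\Big)^{2/3}\ge\int\max\{v,m\}^{-2/3}d\mu\ge\frac{45}7\,2^{-4/3}-3m^{4/3}\ge2.551-1.79m.$$
The last expression is at least $2.5241(1-\frac23m)\ge[4.01(1-m)]^{2/3}$. ∎

*Proof of Theorem 4.1.* Put $\eta:=10^{-3}$, and define $q\in(1,2)$ by
$$\frac1q=\gamma\Big(1-\frac\eta{8\sqrt n}\Big).$$
Then $q\ge\frac n{n-1}+\frac1{8000\sqrt n}$. We claim that, for all $s$,
$$2\Phi_q(F(s))\le G(s)^{1/q}\le(1-2\eta)f(s)+\eta f(s-\tfrac1{16})+\eta f(s+\tfrac1{16}).\tag{4.2}$$
The first inequality follows from $\theta^{q-1}+(1-\theta)^{q-1}\le2^{2-q}$. For $|s|\le\frac1{16}$, the second holds because its right-hand side is at least $1$.

By symmetry, we may now assume that $s\ge\frac1{16}$ and $G(s)>0$. Since $G$ is log-concave, $G(0)=1$ and $s\le\sqrt n/2$,
$$G(s-\tfrac1{16})\ge G(s)^{1-1/(16s)}\ge G(s)^{1-1/(8\sqrt n)}.$$
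Put $Z:=G(s)^{-\gamma/(8\sqrt n)}$. By Lemma 4.2, the right-hand side of (4.2) is at least
$$G(s)^\gamma\big[1.0016(1-2\eta)+\eta Z\big]\ge G(s)^\gamma(1-\eta+\eta Z)\ge G(s)^\gamma Z^\eta=G(s)^{1/q}.$$

By (4.2), the value of $w_q$ on any unit cube is at most a fixed convex combination of the areas of its open sections at heights $0$ and $\pm\frac1{16}$. For a packing in $B(0,R)$, the sections at each height are disjoint and have total area at most $\omega R^{n-1}$. Proposition 2.2(i) gives $q\in\mathcal V_n$. ∎

## 5. A Counterexample in High Dimensions

**Theorem 5.1.** *There is an absolute constant $C$ such that, for every $n\ge3$,*
$$q(n)\le1+C\,\frac{\log\log n}{\log n}.$$
*In particular, $\lim_{n\to\infty}q(n)=1$.*

We shall make holes in a layer of cubes bisected by $\partial H$ and push the corner of a tilted cube through each hole. A corner gains $n^{-n/(2q)+o(n)}$, while a hole costs at most $n^{-n/2+o(n)}$.

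The *waste* of a packing of a Euclidean space is the upper uniform density of its uncovered set $A$, namely
$$\limsup_{R\to\infty}\ \sup_x\frac{|A\cap B(x,R)|}{|B(x,R)|}.$$
It also bounds the limiting uncovered fraction of large cubes.

### 5.1. Pythagorean Packings with a Common Lattice

The first lemma is the higher-dimensional Pythagorean tiling. Its cyclic lattice is known from work on notched and extended cubes by Stein [11] and Kolountzakis [10], and on cubes of two sizes by Führer [6]. We prove the form that we need.

**Lemma 5.2.** *Let $e_1,\dots,e_d$ be an orthonormal basis of $\mathbb R^d$, where $d\ge3$, and put $e_{d+1}:=e_1$. Let $L\in\mathbb N$ and $\delta_1,\dots,\delta_{d-1}>0>\delta_d$. Let $\Lambda_0$ be the lattice generated by the vectors $v_i:=Le_i-\delta_ie_{i+1}$, and let*
$$B:=\{x:|\langle x,e_{i+1}\rangle|\le|\delta_i|/2\text{ for }1\le i\le d\}.$$
*Then some packing avoids $B+\Lambda_0$ and has waste $|B|/\det\Lambda_0$.*

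*Proof.* For $z\ne0$, let $x:=\sum z_iv_i$. Put $z_0:=-z_d$ and $\delta_0:=|\delta_d|$, so that $x_i=Lz_i-\delta_{i-1}z_{i-1}$ for $1\le i\le d$.

There is an $i\ge1$ with $z_i\ne0$ and $z_iz_{i-1}\le0$. Otherwise every nonzero $z_i$ would have the same strict sign as $z_0$, contradicting $z_0=-z_d$. For this $i$,
$$|x_i|=L|z_i|+\delta_{i-1}|z_{i-1}|.$$

Consider the cubes of edge length $L$, with edges along the $e_i$, centered at the points of $\Lambda_0+\frac12\sum v_i$. Taking $z\in\mathbb Z^d$ shows that their interiors are disjoint. Taking $z\in(\mathbb Z+\frac12)^d$ shows that their interiors miss $B$, and hence $B+\Lambda_0$. Finally, $\det\Lambda_0=L^d-\prod_{i=1}^d\delta_i=L^d+|B|$. Subdivide these cubes into unit cubes. ∎

We need holes that are thin in different sets of directions but are centered at the same points. The next lemma provides them.

**Lemma 5.3.** *Let $k,r\ge3$ be integers and $0<\tau\le n$. Let $Y$ be a Euclidean space of dimension at most $n$, with an orthonormal basis $\mathcal E$ containing distinct vectors $g_j,g_j',p_{j,1},\dots,p_{j,k-1}$ for $1\le j\le r$. For $I\subset\{1,\dots,r\}$, put*
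$$K_I:=\{y\in Y:|y|\le n,\ |\langle y,p_{j,i}\rangle|\le\tau\text{ for all }j\in I\text{ and all }i\}.$$
*There is a full-rank lattice $\Lambda\subset Y$, with minimal distance greater than $10n$, such that for every $I$ some packing of $Y$ avoids $K_I+\Lambda$ and has waste at most*
$$\frac{(3n)^{\dim Y}(\tau/n)^{(k-2)\#I}}{\det\Lambda}.$$

*Proof.* **Step 1.** *The lattice.* Form a directed graph on $\mathcal E$ from the paths
$$g_j\to p_{j,1}\to\dots\to p_{j,k-1}\to g_{j+1}\qquad\text{and}\qquad g_j\to g_j'\to g_{j+1},$$
where $g_{r+1}:=g_1$. All other vertices are isolated. Put $\delta_e:=3\tau$ if $e=p_{j,i}$ with $i\le k-2$. Put $\delta_{g_1}:=-3n$, and $\delta_e:=3n$ for all remaining $e$.

For a large integer $L$, define a symmetric matrix $\mathsf G$ by
$$\mathsf G_{ee}:=L^2+\delta_e^2,\qquad\mathsf G_{ee'}=\mathsf G_{e'e}:=-L\delta_e\quad\text{if }e\to e',$$
with all other entries zero. As $L\to\infty$, $L^{-2}\mathsf G$ tends to the identity. So $\mathsf G$ is positive definite for large $L$. The vectors $v_e:=\mathsf G^{1/2}e$ have Gram matrix $\mathsf G$, and $v_e/L\to e$. Let $\Lambda$ be the lattice that they generate. We take $L>20n$ so large that
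$$\Big|\sum_ez_ev_e\Big|\ge\frac L2|z|\quad\text{for all }z\in\mathbb R^{\mathcal E}.\tag{5.1}$$

**Step 2.** *A Pythagorean sublattice for each $I$.* Let $Z$ be the cycle that follows the long path from $g_j$ when $j\in I$ and the short path otherwise. The graph has no other edges between vertices of $Z$, and exactly one $\delta_e$ on $Z$ is negative. Hence $(v_e)_{e\in Z}$ has the same Gram matrix as the basis in Lemma 5.2.

The span $X$ of these vectors therefore has an orthonormal basis $(\tilde e)_{e\in Z}$ such that
$$v_e=L\tilde e-\delta_e\tilde e'\quad\text{for each edge }e\to e'\text{ of }Z.$$
In particular, $\tilde e\to e$ as $L\to\infty$. Let $\Lambda_0\subset\Lambda$ and $B\subset X$ be the corresponding lattice and box.

The box has half-width $3\tau/2$ in the $(k-2)\#I$ directions $\tilde p_{j,i}$ with $j\in I$ and $i\ge2$. It has half-width $3n/2$ in the other directions. Thus, for large $L$, the orthogonal projection $P_X$ maps $K_I$ into $B$. There are finitely many sets $I$, so one $L$ serves for all of them.

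**Step 3.** *The packing.* Let $\pi$ be the orthogonal projection onto $X^\perp$. By (5.1), $\pi\Lambda$ is a lattice with minimal distance greater than $10n$. Moreover,
$$\Lambda\cap X=\Lambda_0,\qquad\det\Lambda=\det\Lambda_0\cdot\det\pi\Lambda.$$
Tile $X^\perp$ by a unit grid. Each closed ball of radius $n$ centered on $\pi\Lambda$ meets at most $(3n)^{\dim X^\perp}$ cells, and no cell meets two such balls.

If a cell $T$ meets the ball centered at $\pi\lambda$, fill $T\times X$ with the products of $T$ and the cubes of Lemma 5.2, translated by $P_X\lambda$. Over every other cell, use a tiling. Since $\lambda$ is determined modulo $\Lambda_0$, the resulting packing avoids $K_I+\Lambda$. Its waste is at most
$$\frac{(3n)^{\dim X^\perp}}{\det\pi\Lambda}\cdot\frac{|B|}{\det\Lambda_0},$$
and $|B|=(3n)^{\dim X}(\tau/n)^{(k-2)\#I}$. ∎

### 5.2. Proof of the Upper Bound

*Proof of Theorem 5.1.* Since $q(n)\le q_0$, we may assume that $n$ is large. Let $q\in[1,2]$, and put
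$$k:=\lceil\log n\rceil,\qquad r:=\Big\lfloor\frac{n-1}{k+2}\Big\rfloor,\qquad N:=kr,\qquad\tau:=\frac{6k^2}{\sqrt N}.$$
Then $2r\le n-1-N\le3r$. Identify $\partial H$ with $\mathbb R^{n-1}$, and let
$$K:=\Big\{x\in\mathbb R^{n-1}:|x|\le n,\ \ x_1,\dots,x_N\ge0,\ \ \sum_{i\le N}x_i\le6\sqrt N\Big\}.$$

**Step 1.** *The tilted cube.* Let $\nu:=N^{-1/2}(e_1+\dots+e_N)$. For $x=(x',x_n)\in[0,1]^n$, put $\xi:=\langle x',\nu\rangle\ge0$. Let $S_*$ be the image of $[0,1]^n$ under the map
$$x\mapsto\Big(x'+\zeta\nu,\ \frac{\xi+x_n}{\sqrt2}-1\Big),\qquad\zeta:=3+\frac{\xi-x_n}{\sqrt2}-\xi.$$
This map is a rotation through $45^\circ$ in the plane of $\nu$ and $e_n$, followed by a translation.

If the image of $x$ has height at most $\frac12$, then $\xi+x_n<3$, and so $0\le\zeta\le3$. Consequently,
$$S_*\cap\{x_n\le\tfrac12\}\subset K\times\mathbb R.\tag{5.2}$$
The points with $x_1,\dots,x_N\le N^{-1/2}$ and $x_n\le0.4$ are mapped into $H$, whereas the center is not. Thus $\theta:=|S_*\cap H|$ lies in $[0.4N^{-N/2},\frac12]$, and
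$$w_q(S_*)\ge2(1-\theta)\theta^{1/q}\ge0.4N^{-N/(2q)}.\tag{5.3}$$

**Step 2.** *A packing of $\mathbb R^{n-1}$ avoiding translates of $K$.* Split the first $N$ coordinates into $r$ blocks of size $k$. Let $u_j$ be the unit diagonal vector of block $j$. Complete it to an orthonormal basis of that block by vectors $p_{j,1},\dots,p_{j,k-1}$. Put
$$U:=\operatorname{span}\{u_1,\dots,u_r\},\qquad Y:=U^\perp\subset\mathbb R^{n-1}.$$
The $p_{j,i}$ and the remaining coordinate vectors, of which there are at least $2r$, form a basis of $Y$ as in Lemma 5.3. Let $\Lambda$ be the lattice of that lemma, and set
$$\Lambda':=11n\sum_j\mathbb Zu_j,\qquad\Gamma:=\Lambda'\oplus\Lambda.$$

Tile $U$ by the unit grid with edges along the $u_j$ and a vertex at $\tau k^{-1/2}\sum_ju_j$. For a cell $T$, let $I(T)$ be the set of $j$ such that $\sqrt k\langle u,u_j\rangle\le\tau$ for all $u\in T$. For the other $j$, we have $\sqrt k\langle u,u_j\rangle\ge\tau$ throughout $T$.

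Suppose that $x\in K\cap(T\times Y)$. The sum of its coordinates in block $j$ is $\sqrt k\langle x,u_j\rangle$. Hence at most $6\sqrt N/\tau=r/k$ indices lie outside $I(T)$. For $j\in I(T)$, the coordinates in block $j$ are nonnegative with sum at most $\tau$, so this block has Euclidean norm at most $\tau$. Therefore, whenever $T\times Y$ meets $K$,
$$K\cap(T\times Y)\subset T\times K_{I(T)},\qquad(k-2)\#I(T)\ge N-3r.$$

There are at most $(3n)^r$ such cells $T$, and they are distinct modulo $\Lambda'$. For each of them and each $\lambda'\in\Lambda'$, fill $(T+\lambda')\times Y$ with the products of $T+\lambda'$ and the packing of Lemma 5.3 for $I(T)$. Over every other cell, use a tiling.

We obtain a packing $\mathcal P'$ of $\mathbb R^{n-1}$ that avoids $K+\Gamma$. Its waste is at most $\Omega/\det\Gamma$, where
$$\Omega:=(3n)^{n-1}(\tau/n)^{N-3r}\le(3\tau)^{N-3r}(3n)^{6r}.$$
Since $3\tau=18k^2N^{-1/2}$ and $r\log n\le N$, there is an absolute constant $C_1$ such that
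$$\log\Omega\le-\frac N2\log N+C_1N\log\log n.\tag{5.4}$$

**Step 3.** *Comparison of gain and loss.* Let $\mathcal P$ consist of the cubes $S'\times[-\frac12,\frac12]$ with $S'\in\mathcal P'$, together with all translates of $S_*$ by $\Gamma$. These translates are mutually disjoint, because $\Gamma$ has minimal distance greater than $10n$. By (5.2), they miss the interiors of the cubes of the first kind. So $\mathcal P$ is a packing.

Each cube of the first kind has $w_q=1$. By (5.3), the quantity $D$ of Proposition 2.2(ii) satisfies
$$D\ge1+\frac{0.4N^{-N/(2q)}-\Omega}{\det\Gamma}.$$
By (5.4), $D>1$ as soon as
$$\frac12\Big(1-\frac1q\Big)\log N\ge C_1\log\log n+1.$$
For large $n$ we have $N\ge n/2$. The last inequality then holds with $q=1+C\log\log n/\log n\le2$ and a suitable absolute constant $C$. Hence $q\notin\mathcal V_n$, and Theorem 2.1 gives $q(n)<q$. ∎

Theorems 4.1 and 5.1 determine the limit of $q(n)$ but not the rate of convergence.

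**Open Problem 5.4.** Find the order of $q(n)-1$ as $n\to\infty$, and the least $n$ for which $q(n)<q_0$.

## References

[1] L. Ambrosio, J. Bourgain, H. Brezis and A. Figalli, BMO-type norms related to the perimeter of sets, *Comm. Pure Appl. Math.* 69 (2016), 1062–1086.

[2] L. Ambrosio and G. E. Comi, Anisotropic surface measures as limits of volume fractions, in: *Current Research in Nonlinear Analysis*, Springer, 2018, 1–32.

[3] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[4] K. Ball, Cube slicing in $\mathbb R^n$, *Proc. Amer. Math. Soc.* 97 (1986), 465–473.

[5] J. Bourgain, H. Brezis and P. Mironescu, A new function space and applications, *J. Eur. Math. Soc.* 17 (2015), 2083–2101.

[6] J. Führer, Filling space with hypercubes of two sizes – the Pythagorean tiling in higher dimensions, arXiv:2204.11529.

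[7] R. J. Gardner, The Brunn–Minkowski inequality, *Bull. Amer. Math. Soc.* 39 (2002), 355–405.

[8] H. Jia and X. Yan, From sharp self-improvement to exact perimeter formulas in Bourgain–Brezis–Mironescu spaces, arXiv:2610.04849.

[9] F. John and L. Nirenberg, On functions of bounded mean oscillation, *Comm. Pure Appl. Math.* 14 (1961), 415–426.

[10] M. N. Kolountzakis, Lattice tilings by cubes: whole, notched and extended, *Electron. J. Combin.* 5 (1998), R14.

[11] S. K. Stein, The notched cube tiles $\mathbb R^n$, *Discrete Math.* 80 (1990), 335–337.
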